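\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Staircase law for the quantum decay of self-localized solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-phonon decay of a self-localized soliton is followed through the
critical points at which the known nonperturbative rate diverges. These points
are shown to be thresholds of parametric instability, so that the known rate
fails on at least one side of each. With the reaction of the phonons on the
soliton included, the dynamics near threshold reduces to a Langevin system
which can be integrated along each trajectory. The energy falls by true steps.
If ${\cal K}\gg1$ is the characteristic number of quanta in the soliton, a step
releases $\propto{\cal K}$ quanta within a time $\propto{\cal K}^{1/3}$, and the
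height of a small step obeys an equal-area rule. For the large-size soliton of
the monatomic chain with cubic and quartic anharmonicity the emission rate is
found in closed form. Its energy falls as $t^{-1/6}$ if
$0<K_3^2/K_2K_4<(23-3\sqrt{41})/20$. Above this value the emission amplifies
itself.
\end{abstract}
\maketitle
\noindent{\footnotesize PACS numbers: 63.20.Pw, 63.20.Ry, 05.40.-a}
\medskip

A perfect anharmonic lattice can hold vibrational energy in a finite region, in
a periodic motion whose harmonics all lie outside the phonon band
\cite{ov,kk,st,fg}. Such a self-localized soliton (SLS), or discrete breather,
does not radiate classically. In quantum mechanics one of its quanta can split
into two phonons if its frequency $\omega_l$ is less than twice the top phonon
frequency $\omega_D$. The efficiency of this process is still disputed. Flach,
Fleurov and Gorbach \cite{ffg} argued that linearized fluctuations carry no
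lasting energy flux, Schulman {\it et al.} \cite{sch} argued for stable quantum
breathers, and Evslin {\it et al.} \cite{ev} recently attributed the
leading-order quantum radiation of oscillons to a transient.

The nonperturbative theory of the process is due to Hizhnyakov \cite{h96}, and
was applied to the SLS of a monatomic chain by Hizhnyakov and Nevedrov
\cite{hn}. They computed the stationary intensity $I$ emitted by a prescribed
classical vibration and then integrated $dE/dt=-I$. At certain frequencies they
found $I\sim|\omega_l-\omega_k|^{-1}\sim|t-t_k|^{-1/2}$, which they interpreted
as phonon bursts. The divergence remains when the vibration is quantized
\cite{h99}, so this theory gives neither the height nor the duration of a
burst. Related problems have been treated elsewhere: the slow mode of an
externally pumped resonator at its parametric threshold \cite{has}, noisy
passage through a bifurcation at a prescribed speed \cite{bg}, and, numerically,
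the mean-field reaction of radiation on a field-theory breather \cite{olle}. An
SLS differs from all of these in that it is carried through the threshold by its
own strongly fluctuating emission.

The present communication solves this passage problem. The law
$|t-t_k|^{-1/2}$ turns out to be the precursor of a much larger event, whose
size, shape and statistics are obtained. We then calculate, directly from the
chain Hamiltonian, the decay of the large-size SLS, which was left open in
Ref.~\cite{hn}. The linear theory below is exact, and the statements about the
Langevin system are proved. The reduction to that system and the large-size
calculation are asymptotic expansions: omitted terms are estimated by their
order, without rigorous remainder bounds.

Consider a chain of atoms of mass $M$ with harmonic, cubic and quartic springs
$K_2$, $K_3$, $K_4$. Measure time in units of $\omega_D^{-1}=\sqrt{M/4K_2}$ and
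energy in units of $K_2^2/K_4$. Then
\begin{equation}
H=\sum_n\Big[\frac{p_n^2}{2}+U(r_n)\Big],\qquad
U=\frac{r^2}{2}+\delta\,\frac{r^3}{3}+\frac{r^4}{4},\qquad
r_n=\frac{q_n-q_{n-1}}{2},
\label{chain}
\end{equation}
with $\delta^2=K_3^2/K_2K_4$. Planck's constant becomes $\hbar=1/{\cal K}$,
where ${\cal K}\gg1$ is the parameter of Ref.~\cite{hn}. A well localized SLS
is described by its action $J$ and phase $\theta$, and by
\begin{equation}
H=E(J)+\frac12\sum_n\big[p_n^2+\big(1+V_n(J,\theta)\big)r_n^2\big],\qquad
1<\omega_l=\frac{dE}{dJ}<2 .
\label{model}
\end{equation}
The changes $V_n$ of the springs are smooth, even and periodic in $\theta$, and
confined to finitely many bonds. This is the phonon Hamiltonian of
Ref.~\cite{hn}, with all harmonics allowed and with the SLS made a dynamical
variable. It also describes a local mode of a defect. The phonons are initially
at zero temperature.

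We first hold $J$ fixed and put $\theta=\omega_lt$. On the modulated bonds the
Heisenberg equations read $r=r^{\rm in}-G*(Vr)$, where $r^{\rm in}$ is the free
field, the star is a convolution in time, and
\begin{equation}
G_{nn'}(\omega)=\delta_{nn'}+\frac{i\omega}{\sqrt{1-\omega^2}}\,
e^{i\kappa|n-n'|},\qquad \sin\frac{\kappa}{2}=\omega .
\label{green}
\end{equation}
The matrix $\Gamma=\im G$ is odd in $\omega$, nonnegative for $0<\omega<1$ and
zero for $\omega>1$. The commutator of $r^{\rm in}$ has the spectral density
$2\hbar\Gamma(\omega)$, and its symmetrized correlator has the density
$\hbar\Gamma(|\omega|)$.

Collect the components at the frequencies $\nu_m=\nu+m\omega_l$ into a vector
${\bf r}$. Let ${\bf G}={\rm diag}\,G(\nu_m)$, and let ${\bf V}$ be the real
symmetric matrix of Fourier coefficients of $V$. The force ${\bf f}={\bf Vr}$ is
\begin{equation}
{\bf f}={\bf T}\,{\bf r}^{\rm in},\qquad {\bf T}={\bf V}(1+{\bf GV})^{-1}.
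\label{tmat}
\end{equation}
Since $G=O(\omega^{-2})$, the determinant $\Delta(\nu)=\det(1+{\bf GV})$ exists.
It is analytic for $\im\nu>0$, tends to 1 as $\im\nu\to\infty$, and obeys
$\Delta(\omega_l-\nu^*)=\Delta(\nu)^*$. A zero with $\im\nu>0$ is a localized
solution that grows exponentially with no incident wave. We call the SLS stable
if $(1+{\bf GV})^{-1}$ is bounded for $\im\nu\ge0$. Its only singularities on the
real axis are then square roots at the band edges. The response kernel therefore
decays as $t^{-3/2}$, and the field tends to the steady solution (\ref{tmat}).

The mean power given to the phonons is
$\frac12\overline{r\dot Vr}=-\overline{\dot rf}=-\sum_m\nu_m\im f_m^\dagger r_m$.
The symmetry of ${\bf V}$ gives $\sum_m\im f_m^\dagger r_m=0$. For a wave
incident at the frequency $\nu$ one has $r_m=-G(\nu_m)f_m$ when $m\ne0$, so the
power equals
\begin{equation}
\omega_l\sum_m m\,f_m^\dagger\Gamma(\nu_m)f_m .
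\label{work}
\end{equation}
For $0<\nu<1$ only $m=-1$ contributes. Negative $\nu$ give an equal amount, and
summation over the zero-point field yields
\begin{equation}
I=\frac{\hbar\omega_l}{\pi}\int_{\omega_l-1}^{1}\!d\nu\,
\tr\big[T_{-1,0}^\dagger\,\Gamma(\omega_l-\nu)\,T_{-1,0}\,\Gamma(\nu)\big].
\label{flux}
\end{equation}
This is the lattice form of the scattering formula for the dynamical Casimir
effect \cite{dce}. Keeping only $m=0,-1$ in ${\bf T}$ leads to the resolvent
expressions of Refs.~\cite{h96,hn,h99}. The flux is nonnegative and permanent. A
localized disturbance disperses, as found in Ref.~\cite{ffg}, but the zero-point
field never stops arriving.

The integral (\ref{flux}) can be finite for an unstable SLS as well, although it
is then not the emitted power. This matters at every peak. Consider the generic
case in which, at $J=J_k$, $\Delta$ has a simple zero $\nu_k$ inside the
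integration interval. Either $\nu_k=\omega_l/2$, or $\omega_l-\nu_k$ is a second
zero. We put $s=1$ and $s=2$ in these two cases. Since $G$ continues
analytically through the interior of the band, the zero persists at nearby $J$
as $\nu_*(J)$. Write $\gamma=\im\nu_*$.

Let $(1+{\bf GV})\boldsymbol\phi=0$ at the critical point, and from now on let
${\bf f}={\bf V}\boldsymbol\phi$. Both ${\bf G}$ and ${\bf V}$ are symmetric, so
${\bf f}^T$ is the left null vector. Hence
\begin{equation}
{\bf T}\simeq\frac{{\bf f}\,{\bf f}^T}{Z\,(\nu-\nu_*)},\qquad
Z={\bf f}^T\,\partial_\nu{\bf G}\,{\bf f}\ne0 .
\label{pole}
\end{equation}
The relation $\sum_m\im f_m^\dagger\phi_m=0$ becomes the Manley--Rowe identity
\begin{equation}
f_0^\dagger\Gamma(\nu_k)f_0=-f_{-1}^\dagger\Gamma(\nu_k-\omega_l)f_{-1}\equiv P .
\label{mr}
\end{equation}
We take $P>0$, since otherwise the pole drops out of (\ref{flux}). Integration
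of the $s$ Lorentzians gives
\begin{equation}
I\simeq\frac{s\hbar\omega_lD}{2|\gamma|},\qquad D=\frac{2P^2}{|Z|^2}.
\label{peak}
\end{equation}
A peak $I\sim|J-J_k|^{-1}$ thus means that $\gamma$ changes sign at $J_k$.
{\it On one flank of every such peak the SLS is unstable.} At fixed $J$ the true
intensity there grows as $\hbar e^{2\gamma t}$ and becomes macroscopic in a time
$\sim\gamma^{-1}\ln{\cal K}$. The same argument applies to the truncated
formulas. Moreover, $\Delta$ is real on the line $\re\nu=\omega_l/2$, so
$\Delta(\omega_l/2)<0$ implies instability. This covers the whole
large-amplitude branch of the one-coordinate model of Refs.~\cite{h96,h99}.

We now release $J$ and $\theta$, which obey
$\dot J=-\frac12r\,\partial_\theta V\,r$ and
$\dot\theta=\omega_l+\frac12r\,\partial_JV\,r$. Let the SLS approach $J_k$ from
a stable side. We consider a range $|J-J_k|\le\ell\ll1$ in which the zeros just
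described are the only obstacle to stability, and let $\hbar\to0$. Write the
resonant part of the field as $\sum_mr_m(t)e^{-i(\chi+m\theta)}$ with slow
envelopes. For $s=1$ take $\chi=\theta/2$. For $s=2$ take $\dot\chi=\re\nu_*$
and add the Hermitian conjugate. On the envelopes the operator $1+{\bf GV}$ acts
as
\[
1+{\bf G}(\nu_*){\bf V}+i\,\partial_\nu{\bf G}\,{\bf V}\,(\partial_t-\gamma)+\dots
\]
To leading order ${\bf r}=\alpha(t)\boldsymbol\phi$, and multiplication by
${\bf f}^T$ gives the solvability condition
\begin{equation}
iZ(\dot\alpha-\gamma\alpha)=\eta(t)\equiv
f_0^Tr_0^{\rm in}+f_{-1}^Tr_{-1}^{\rm in}.
\label{amp}
\end{equation}
For $s=1$ one can choose $f_{-1-m}=f_m^*$. Then $iZ$ is real, and $\alpha$ and
$\eta$ are Hermitian.

On the slow time scale the envelopes $r_m^{\rm in}$ are white noises. The phases
$\chi$ and $\theta$ do not alter this, since they depend only on the past. The
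two terms of $\eta$ contribute equally to its variance and, by (\ref{mr}),
oppositely to its commutator:
\begin{equation}
\langle\eta(t)\eta^\dagger(t')\rangle=2\hbar P\,\delta(t-t'),\qquad
[\eta(t),\eta^\dagger(t')]=[\eta(t),\eta(t')]=0 .
\label{noise}
\end{equation}
The critical mode is therefore driven by a commuting Gaussian field, which can
be treated as a classical random process. No factorization of averages is
needed. By (\ref{work}), averaging over a period gives $\dot J=-sP|\alpha|^2$.
Regard $X=\sqrt{sP}\,\alpha$ as a real vector with $s$ components, and let
$y=J(0)-J$ be the action lost. Then
\begin{equation}
dX=\gamma(y)X\,dt+\sqrt{\hbar D}\,dW,\qquad dy=R\,dt,\qquad R=|X|^2 ,
\label{sde}
\end{equation}
where $W$ is a standard Wiener process and the intensity is $I=\omega_lR$. At
fixed $\gamma<0$ one has $\langle R\rangle=s\hbar D/2|\gamma|$, which reproduces
(\ref{peak}).

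The omitted terms are as follows. Let $\bar\gamma=O(\ell)$ be the largest
$|\gamma|$ in the range; the solution found below has $R=O(\ell\bar\gamma)$.
(i) The drift of $\boldsymbol\phi$ and of the frequencies, and the phonon term
in $\dot\theta$, add $O(R)$ to $\gamma$. The oscillating part of $J$ is also
$O(R)$. (ii) Higher time derivatives and the variation of $P$ and $Z$ are of
relative order $\ell$. (iii) The nonresonant field adds $O(\hbar)$ to $\dot y$,
whose mean is at least of order $\hbar/\bar\gamma$. Its interference with $X$
adds a noise $O(\sqrt{\hbar\ell})$ to $y$, which enters Eq.~(\ref{integral})
below with a factor $\gamma$. (iv) The ordering of $J$ and $e^{i\theta}$ shifts
$J$ by $O(\hbar)$. Thus (\ref{sde}) has relative accuracy $O(\ell)$. The initial
value $R=O(\hbar)$ is immaterial, and we set $X(0)=0$.

The system (\ref{sde}) can be integrated once for an arbitrary function
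$\gamma(y)$. With $\varepsilon=s\hbar D$, It\^o's formula gives
\[
dR=2\gamma\,dy+\varepsilon\,dt+2\sqrt{\hbar D}\;X\cdot dW .
\]
The quadratic variation of $\int X\cdot dW$ is $\int R\,dt$, which is $y$
itself. A continuous local martingale starting at zero is a Brownian motion
evaluated at its quadratic variation (the Dambis--Dubins--Schwarz theorem
\cite{ry}). So this integral equals $-B(y)$, with $B$ a standard Brownian
motion, and on every trajectory
\begin{equation}
\varepsilon t=R+\Psi(y),\qquad \Psi(y)=\Phi(y)+2\sqrt{\hbar D}\,B(y),\qquad
\Phi(y)=-2\int_0^y\gamma\,dy' .
\label{integral}
\end{equation}
Since $R=\dot y$, this identity shows that $y$ can neither stay constant nor
converge inside the range. Each $y$ is therefore reached at a unique finite time
$t(y)$. This time obeys
\begin{equation}
\max_{y'\le y}\Psi(y')\;\le\;\varepsilon t(y)\;\le\;
\max_{y'\le y}\Big[\Psi(y')+\sqrt{8\varepsilon(y-y')}\Big].
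\label{bounds}
\end{equation}
The lower bound holds because $R\ge0$ and $t(y)$ increases. For the upper bound
fix $y$ and put $h(t)=\sqrt{2\varepsilon[y-y(t)]}$, so that
$\dot h=-\varepsilon R/h$. Let $t'$ be the last moment in $[0,t(y)]$ at which
$R\le h$. After it $\varepsilon t+h$ decreases. Hence
$\varepsilon t(y)\le\varepsilon t'+h(t')\le\Psi(y(t'))+2h(t')$, as required.

Equations (\ref{integral}) and (\ref{bounds}) give the decay law:
\begin{equation}
\frac{sD}{\cal K}\,t(y)=\max_{y'\le y}\Phi(y')+O({\cal K}^{-1/2}),\qquad
\frac{I(y)}{\omega_l}=\max_{y'\le y}\Phi(y')-\Phi(y)+O({\cal K}^{-1/2}).
\label{law}
\end{equation}
Both errors are at most $4\sqrt{\hbar D}\max|B|+\sqrt{8\varepsilon y}$,
including at the critical points. The limit has the form of Skorokhod's
reflection map \cite{ry}. By comparison, integration of (\ref{peak}) in the
manner of Ref.~\cite{hn} gives $\varepsilon t=\int|d\Phi|$. {\it The total
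variation of $\Phi$ must be replaced by its running maximum.}

The two laws agree up to the first threshold $y_k$. Beyond it the maximum is
constant. On the time scale ${\cal K}$ the action therefore jumps from $y_k$ to
the first point $y_f>y_k$ at which
\begin{equation}
\int_{y_k}^{y_f}\gamma\,dy=0 ,
\label{area}
\end{equation}
and the slow decay resumes there if $\gamma(y_f)<0$. A balance of the same kind
fixes the end of a giant laser pulse \cite{wl}. If there is no such point in the
range, the jump covers all the rest of it. In either case the step releases a
number of quanta proportional to ${\cal K}$, at a finite intensity that does not
contain $\hbar$. The law $|t-t_k|^{-1/2}$, in contrast, leaves the energy a
continuous function of $t/{\cal K}$.

The same bounds determine when the step occurs and how long it takes. Let
$\gamma<0$ for $y<y_k$, and $\gamma\simeq b(y-y_k)$ near $y_k$ with $b>0$.
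Define
\begin{equation}
\tau=\Big(\frac{\cal K}{bD}\Big)^{1/3},\qquad t_k=\frac{\Psi(y_k)}{\varepsilon},
\qquad \sigma=\frac{t-t_k}{\tau},\qquad z=b\tau(y-y_k).
\label{scales}
\end{equation}
The process $\tilde B(z)=\sqrt{b\tau}\,[B(y)-B(y_k)]$ is a two-sided standard
Brownian motion. Fix any $y_1$ strictly inside the step. There is a constant
$C>0$ such that $\Phi(y)\le\Phi(y_k)-Cb(y-y_k)^2$ on $[0,y_1]$. For
$y_k\le y\le y_1$, Eqs.~(\ref{bounds}) and (\ref{integral}) then give
\[
0\le s\sigma\le\sup_{z'\le z}\Big[2\tilde B(z')-Cz'^2+\sqrt{8s(z-z')}\Big],
\qquad \frac{dz}{d\sigma}\ge Cz^2-2\tilde B(z).
\]
Since $\tilde B(z)/z\to0$ as $|z|\to\infty$, the supremum is finite, and
$dz/d\sigma\ge Cz^2/2$ beyond some random $z_0\ge1$. The first inequality bounds
the time needed to reach $z_0$, and the rest takes at most $2\tau/Cz_0$. In units
of $\tau$ these bounds have distributions independent of ${\cal K}$.

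Hence $y_1$ is reached within a time $O({\cal K}^{1/3})$ after $t_k$. By
(\ref{integral}) the moment $t_k$ is Gaussian, with
\begin{equation}
\langle t_k\rangle=\frac{{\cal K}\,\Phi(y_k)}{sD},\qquad
{\rm Var}\,t_k=\frac{4{\cal K}\,y_k}{s^2D}.
\label{jitter}
\end{equation}
Its spread exceeds $\tau$. The energy averaged over many SLSs therefore shows an
error-function step of width $\propto{\cal K}^{1/2}$, much broader than the step
of any one of them.

In the region where $\gamma$ is linear, Eq.~(\ref{integral}) takes the
parameter-free form
\begin{equation}
\frac{dz}{d\sigma}=z^2+s\sigma-2\tilde B(z),\qquad
I=\hbar\omega_lD\tau\,\frac{dz}{d\sigma}.
\label{riccati}
\end{equation}
For $\sigma\to-\infty$ one has $z\simeq-\sqrt{s|\sigma|}$, and the smoothed
intensity follows the law $|t-t_k|^{-1/2}$ of Ref.~\cite{hn}. At the threshold
itself the emission is finite, of order ${\cal K}^{1/3}$ quanta per period. For
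$z\gg1$ the term $z^2$ dominates and
\begin{equation}
I\simeq\frac{\omega_l}{b\,(t_*-t)^2},\qquad t_*-t_k=O(\tau),
\end{equation}
until the growth is ended according to (\ref{law}). Thermal occupations
$\bar n$ of order unity only multiply $D$ by
$1+\bar n(\nu_k)+\bar n(\omega_l-\nu_k)$. They hasten the step without changing
its height.

All the hypotheses can be checked for a single modulated bond,
$V=-v+2w\cos\theta$ with $v>0$. Let $v$, $w$ and $c=(1-\omega_l^2/4)^{1/2}$ be
small and of the same order. Here
$1/G=\sqrt{1-\omega^2}\,(\sqrt{1-\omega^2}-i\omega)$, whose modulus is at least
$|1-\omega^2|^{1/2}$ in the upper half-plane. A zero of $\Delta$ therefore needs
a harmonic within $O(c^2)$ of a band edge. Only two harmonics can be so placed,
and the others are eliminated with relative error $O(c)$. With
$\nu=(\omega_l+u)/2$ the zeros obey
\[
(v+\lambda_1)(v+\lambda_2)=w^2,\qquad
\lambda_1=i\sqrt{c^2-u},\qquad \lambda_2=-i\sqrt{c^2+u}.
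\]
Since $\lambda_1^2+\lambda_2^2=-2c^2$, the sum $\Lambda=\lambda_1+\lambda_2$
satisfies $(\Lambda+v)^2=2(w^2-c^2)-v^2$. For $\im u\ge0$ one has
$\re\Lambda\ge0$. So the SLS is stable if $w^2<c^2+v^2$. Otherwise there is
exactly one zero, $u=\frac i2\Lambda\sqrt{4c^2+\Lambda^2}$, which is simple and
survives the corrections by Rouch\'e's theorem. Thus $s=1$, and near threshold
\begin{equation}
\gamma=\frac{c}{2v}\,(w^2-c^2-v^2),\qquad D=\frac{c^4w^2}{2v^2}.
\end{equation}

To lowest order in the amplitude $v\propto J$, $w^2\propto J$, and $c^2$ is
linear in $J$. Then $w^2-c^2-v^2$ is a concave quadratic in $J$. For sufficient
cubic coupling it is positive in a window, which the decaying SLS enters from a
stable side. If the window is narrow, of width $\ell$, then
$\gamma=a\,y'(\ell-y')$ with $y'=y-y_k$ and a constant $a>0$. Equation
(\ref{law}) gives
\begin{equation}
I=\omega_la\,y'^2\Big(\ell-\frac23\,y'\Big),\qquad
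I_{\max}=\frac{\omega_la\ell^3}{3},\qquad y_f-y_k=\frac32\,\ell .
\end{equation}
The stationary theory predicts two infinite peaks here, separated by a time
$\propto{\cal K}$. In fact there is a single burst, which overshoots the second
critical point by half the window.

We turn to the large-size SLS \cite{kk}, which exists for $\delta^2<3/4$. Its
inverse width $\mu$ is a small parameter, so we can work with the chain
(\ref{chain}) itself. It is useful to keep $U$ general, with $U''(0)=1$ and
$U'''(0)=2\delta$. For $r_n=\xi+(-1)^nA$ the energy per site is
$\frac12[\dot A^2+U(\xi+A)+U(\xi-A)]$. Average over this oscillator, with action
density $\rho=|\psi|^2$, and include the dispersion near the top of the band.
Through order $\mu^4$, with $\psi,\partial_x\sim\mu$ and $\xi\sim\mu^2$,
\begin{equation}
H=\int\!dx\,\Big[\frac{p^2}{2}+U(\xi)
+\Omega(\xi)\Big(\rho-\frac{|\psi_x|^2}{8}\Big)+\frac{g_0(\xi)}{2}\rho^2\Big],
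\label{avg}
\end{equation}
where $\Omega=\sqrt{U''}$ and $g_0=U^{(4)}/8U''$. The speed of sound is $1/2$.
The envelope changes on times $\mu^{-2}$, so the induced strain is quasistatic,
$\xi_1=-\Omega'\rho/U''$. This leaves
\begin{equation}
i\dot\psi=\psi+\frac{\psi_{xx}}{8}+g\rho\psi,\qquad
g(\xi)=g_0-\frac{\Omega'^2}{U''}=\frac{U^{(4)}}{8U''}-\frac{U'''^2}{4U''^2}.
\label{nls}
\end{equation}
Below, $g$ and $g'=dg/d\xi$ are taken at $\xi=0$. For the chain (\ref{chain}),
$g=\frac34-\delta^2$ and $g'=\frac12\delta(8\delta^2-15)$. The SLS is
$|\psi|=\mu\sech(\mu x)/2\sqrt g$, with $\omega_l=1+\mu^2/8$ and
$E\simeq J=\mu/2g$.

Conservation of energy and quasimomentum allows a quantum to split only into a
phonon near the top of the band and a sound quantum of frequency $\nu\sim\mu^2$.
Put $\xi=\xi_1+\zeta$, where $\zeta$ is the free sound field. Among the terms of
(\ref{avg}) linear in $\zeta$, three combine as
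$\frac12g_0'\rho^2+\Omega''\xi_1\rho+\frac12U'''\xi_1^2=\frac12g'\rho^2$. The
sound wave is much longer than the SLS, so we expand $\zeta$ about its centre:
\[
H_1=\Omega'\Big[\zeta\!\int\!\rho\,dx+\zeta_x\!\int\!x\rho\,dx
+\frac{\zeta_{xx}}{2}\,Q+\zeta H_T\Big]+\frac{g'}{g}\,\zeta H_U .
\]
Here $Q=\int x^2\rho\,dx$, $H_T=-\frac18\int|\psi_x|^2dx$ and
$H_U=\frac g2\int\rho^2dx$.

The whole square bracket drops out of the transition amplitude. The integral of
$\rho$ is conserved to all orders of the averaging. The centre of mass moves
uniformly under (\ref{nls}); corrections to this give an amplitude of relative
order $\mu$ and of opposite parity. Between states whose energies differ by
$\hbar\nu$, the matrix elements obey $H_T=-H_U$. The virial identity
$\ddot Q=-H_T-H_U/2$ then gives $-\nu^2Q=H_U/2$. Since
$\zeta_{xx}=-4\nu^2\zeta$, the last two terms in the bracket cancel. There
remains
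\begin{equation}
H_1=\frac{g'}{2}\,\zeta(0,t)\int\rho^2dx .
\label{vertex}
\end{equation}
Integrability provides a test, as it does for phonon collisions \cite{lmp}. For
the Toda chain, $U''=e^{2\delta\xi}$, this inelastic vertex must vanish. Indeed
$g=-\delta^2/2$ there for all $\xi$.

The phonons of the soliton (\ref{nls}) are known \cite{kaup}. In the rotating
frame the fluctuation of $\psi$ is
$\sqrt{\hbar\mu}\int dk\,(u_k^+b_k+u_k^{-*}b_k^\dagger)$, where
$[b_k,b_{k'}^\dagger]=\delta(k-k')$ and
\[
u_k^+=\frac{e^{ik\mu x}(k+i\tanh\mu x)^2}{\sqrt{2\pi}\,(1+k^2)},\qquad
u_k^-=\frac{e^{ik\mu x}\sech^2\mu x}{\sqrt{2\pi}\,(1+k^2)} .
\]
Transfer of one quantum from the SLS to the mode $k$ releases the energy
$\hbar\nu$ with $\nu=\mu^2(1+k^2)/8$. The integrals
$S_n=\int e^{ikx}\sech^nx\,dx$ obey $S_1=\pi\sech(\pi k/2)$ and
$S_{n+2}=(k^2+n^2)S_n/[n(n+1)]$. They give
$\mu\int(u_k^++u_k^-)\sech^3\mu x\,dx=S_3/2\sqrt{2\pi}$. The coefficient $M_k$ of
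$\zeta b_k^\dagger$ in (\ref{vertex}) therefore satisfies
\[
|M_k|^2=\frac{\pi\hbar g'^2\mu^5}{2048\,g^3}\,(1+k^2)^2\sech^2\frac{\pi k}{2}.
\]
By (\ref{green}) the spectral density of $\zeta$ is $2\hbar\nu$, so pairs are
emitted at the rate $w_k\,dk$ with $w_k=2\nu|M_k|^2/\hbar$. The moments of order
$0,2,4,6$ of $\sech^2(\pi k/2)$ are $4/\pi$ times
$1,\frac13,\frac7{15},\frac{31}{21}$. Hence, with relative error $O(\mu^2)$,
\begin{equation}
I=\hbar\int w_k\,dk=\frac{\hbar g'^2\mu^7}{420\,g^3}
=\frac{4\delta^2(15-8\delta^2)^2}{105\,(3-4\delta^2)^3}\,\hbar\mu^7 .
\label{rate}
\end{equation}

As shown above, such a rate may be integrated in time only if the SLS is stable.
Emission into the continuum is too weak to amplify itself. But the solution
$u_0^\pm$ at the band edge is bounded, and an arbitrarily small perturbation can
turn it into a local mode \cite{pka}. Phonons would accumulate in this mode and
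stimulate further emission. To decide whether this happens we need the terms of
order $\mu^6$ in $H$, with $\xi$ eliminated. They are combinations of
\[
F_1=\int|\psi_{xx}|^2dx,\quad F_2=\int\rho|\psi_x|^2dx,\quad
F_3=\int\rho_x^2\,dx,\quad F_4=\int\rho^3dx .
\]

There are five contributions. The dispersion law gives $F_1/384$. The strain
amplitude is proportional to $\omega^{1/2}\psi=(1+\partial_x^2/16)\psi$, which
adds $-g(2F_2+F_3)/16$ to the quartic term. The long-wave strain responds to the
stress $\delta\cdot(\rho+\re\psi^2)$ with the susceptibility
$\kappa^2/(\kappa^2-4\omega^2)$. With $j=\im\psi^*\psi_x$ and $\dot\rho=j_x/4$,
its inertia gives $-\frac18\delta^2\int j^2dx=-\delta^2(4F_2-F_3)/32$, and its
second harmonic gives $\delta^2F_2/16$. Finally, the uniform oscillator gives
$eF_4$, where
\[
e=\frac{U^{(6)}}{288}-\frac{17\,(U^{(4)})^2}{2304}
-\frac{\delta\,U^{(5)}}{16}+\frac{3\delta^2U^{(4)}}{8}-\frac{5\delta^4}{6}.
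\]
The first two terms are those of the oscillator at fixed strain. The others come
from inserting $\xi_1$ into (\ref{avg}). The sum is
\begin{equation}
H_6=\frac{F_1}{384}-\frac{g}{16}(2F_2+F_3)+\frac{\delta^2}{32}(F_3-2F_2)+eF_4 .
\label{h6}
\end{equation}

We simplify (\ref{h6}) by Kodama's normal-form method \cite{kod}. Consider
\[
F_1-4g(6F_2+F_3)+32g^2F_4,\qquad F_3-4gF_4,\qquad F_1-3g(6F_2+F_3)+16g^2F_4 .
\]
The first is an integral of (\ref{nls}), and its linearized flow has the same
modes $u_k^\pm$. The second and third are proportional to the time derivatives of
$\int j\,\partial_x^{-1}\rho\,dx$ and of
$\int x\,(\im\psi_x^*\psi_{xx}-12g\rho j)\,dx$. They are removed by canonical
transformations which keep $u_0^\pm$ bounded. None of the three therefore binds
a mode in first order. Setting them to zero gives $F_1\to32g^2F_4$,
$F_2\to2gF_4$, $F_3\to4gF_4$. Thus $H_6\to e_*F_4$ with $e_*=e-5g^2/12$. For the
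Toda chain $e=5\delta^4/48$ and $e_*=0$, which is a second test. For the chain
(\ref{chain}),
\begin{equation}
e_*=-\frac{4-23\delta^2+10\delta^4}{8},\qquad
e_*=0\ \ \text{at}\ \ \delta^2=\delta_c^2=\frac{23-3\sqrt{41}}{20}\approx0.19 .
\label{crit}
\end{equation}

The remaining spectral problem has been solved \cite{pka,mar}. A soliton of
$i\varphi_t+\varphi_{xx}+|\varphi|^2\varphi\pm|\varphi|^4\varphi=0$ with small
frequency $\omega$ has no internal mode for the lower sign. For the upper sign it
has one, at the frequency $\omega(1-\kappa_0^2)$, with
$\kappa_0=8\omega/9+O(\omega^2)$. In our variables $\kappa_0=e_*\mu^2/3g^2$.

For $0<\delta^2<\delta_c^2$ there is therefore no local mode, and (\ref{rate}) is
the lasting rate. Integration of $\dot E=-I$ gives
\begin{equation}
E(t)=E(0)\Big(1+\frac{t}{t_0}\Big)^{-1/6},\qquad
t_0=\frac{35\,(3-4\delta^2)^2}{4\delta^2(15-8\delta^2)^2}\,
\frac{\cal K}{\mu(0)^6}.
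\label{power}
\end{equation}
For $\delta_c^2<\delta^2<3/4$ the local mode exists. Its tails fall as
$e^{-\kappa_0\mu|x|}$, so in the core its normalized form is
$\sqrt{2\pi\kappa_0}\,u_0^\pm$. Its occupation obeys
$\dot N=2\pi\kappa_0w_0(N+1)$, and the SLS is unstable with
\begin{equation}
\gamma=\pi\kappa_0w_0=\frac{\pi^2e_*g'^2}{24576\,g^5}\,\mu^9 .
\label{growth}
\end{equation}
In this case (\ref{rate}) gives the emission for $\gamma t\lesssim1$. It is then
overtaken by exponential growth, on a time scale independent of ${\cal K}$.

Equations (\ref{rate})--(\ref{growth}) neglect lattice pinning, which is
exponentially small in $1/\mu$. They also neglect the conversion of two quanta
into three phonons. The rate of that process is of order
$\hbar\int\rho^2dx\sim\mu^3/{\cal K}$, so (\ref{power}) applies while
${\cal K}\mu^4\gg1$.

Two questions are left open. The end of a step that is not small lies outside the
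range of (\ref{sde}) and must be found from the nonlinear classical equations.
Also, we have not evaluated $\Delta$ for the three-site SLS with
$\delta\approx1.3$ studied in Ref.~\cite{hn}; in the full chain the odd SLS can
in addition be unstable against translation \cite{sps}. We therefore do not say
which of its peaks, if any, is approached from a stable side. Such a peak starts
a step, while any other is preceded by exponential growth. In neither case is the
peak crossed at the stationary rate.

To conclude, the divergences of the nonperturbative two-phonon rate are
instability thresholds, and the decay through them obeys the running-maximum law
(\ref{law}). Slow quantum emission lasting $\propto{\cal K}$ periods brings the
SLS to a threshold, at a moment uncertain by $\propto{\cal K}^{1/2}$ periods.
Within a further $\propto{\cal K}^{1/3}$ periods it loses a fraction of its
energy that remains finite in the classical limit. The large-size SLS of the
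monatomic chain emits with the intensity (\ref{rate}), proportional to
$(\omega_l-\omega_D)^{7/2}$. Its decay is algebraic for
$\delta^2<\delta_c^2$ and self-amplifying for $\delta^2>\delta_c^2$.

\end{document}
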